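# Slow Slip and Earthquakes in the Burridge-Knopoff Model: The Exact Critical Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a velocity-weakening fault patch must be to host an earthquake, in the quasi-static Burridge-Knopoff chain obeying the rate-and-state aging law. An explicit critical number of blocks $N_c$ is obtained. Below it, every motion remains slow for all time, whatever its initial state and however irregular it is. For a chain driven from its ends the bound is sharp, apart from finitely many values of one friction parameter. We also show that the usual nucleation criterion, based on self-similar acceleration, can fail on a heterogeneous fault. A linearly stable three-block fault with no self-similar runaway produces an earthquake through an infinite cascade of mutually triggered events.

## I. INTRODUCTION

A fault may release its stress by steady creep, by slow slip events, or by earthquakes. All three are reproduced by the rate-and-state friction (RSF) law (Dieterich, 1979; Ruina, 1983), and the size of the velocity-weakening patch largely decides among them (Kato, 2004; Liu and Rice, 2007).

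Kawamura *et al.* (2012) reviewed this question for both the Burridge-Knopoff (BK) model (Burridge and Knopoff, 1967) and continuum models. Their critical sizes come from comparing an elastic stiffness with a frictional one, and slow earthquakes appear only near the size at which steady sliding loses stability. Nucleation and slow slip in the BK model were studied further by Ueda *et al.* (2015) and by Kawamura, Yamamoto and Ueda (2018).

For a single block, the nonlinear problem is well understood. Under the aging law the linear threshold is also the threshold for runaway (Ranjith and Rice, 1999), whereas this fails under the slip law (Gu *et al.*, 1984; Ciardo and Viesca, 2025).

Extended faults have a second, larger length. Rubin and Ampuero (2005) and Rubin (2008) estimated it from a fracture-energy balance. Viesca (2016a, 2016b) constructed self-similar solutions $v=W/(T-t)$ for half-spaces and thin layers, and Ray and Viesca (2017) treated heterogeneous friction. In the most recent work, the earthquake threshold is identified with the smallest patch that supports such a solution (Viesca and Garagash, 2026; Silver and Ciardo, 2026).

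This identification is supported by simulations, but it leaves a logical gap. The absence of a self-similar solution does not exclude a runaway in which acceleration is interrupted again and again and moves from place to place. The purpose of the present article is to close this gap for the uniform chain, and to show that such runaways do occur on a nonuniform one. The self-similar solutions are Viesca's idea. Our contributions are the converse statement for arbitrary motions, the exact threshold of the discrete chain, and the counterexample.

In section II we define the model and state the results. Section III deals with faults below the critical size, section IV with those above it, and section V with the cascade. Section VI discusses the implications and limitations.

## II. THE MODEL AND ITS CRITICAL SIZE

### A. The model

Blocks $i=1,\dots,N$ are joined by springs $k_c$ and attached to the moving plate by springs $k_p\ge0$. Blocks $0$ and $N+1$ represent the creeping surroundings and move with the plate.

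We measure slip in units of the characteristic slip distance $\mathcal L$, velocity in units of the plate velocity, and force in units of $k_c\mathcal L$. Let $u_i$ be the displacement and $x_i=u_i-t$. A constant shift of each $u_i$ absorbs the constant part of the friction. Without inertia, the equations are

$$a\ln v_i+b\ln\theta_i=-(Kx)_i,\qquad \dot x_i=v_i-1,\qquad \dot\theta_i=1-v_i\theta_i .\tag{1}$$

Here $K=\kappa-\Delta$ with $\kappa=k_p/k_c$, $(\Delta x)_i=x_{i+1}-2x_i+x_{i-1}$, and $x_0=x_{N+1}=0$. We assume $0<a<b$ and write $\gamma=b-a$. In the notation of Kawamura *et al.* (2012), $\kappa=1/l^2$, and their $a,b$ are $l^2$ times ours.

The off-diagonal entries of $K$ are nonpositive, $K\mathbf 1\ge0$, and $K^{-1}$ has positive entries. With $\ell_i=\ln v_i$, $m_i=-\ln\theta_i$, $\sigma=Kx$ and $d=2+\kappa$,

$$a\ell_i=bm_i-\sigma_i,\qquad \dot m_i=v_i-e^{m_i}\le v_i,\qquad \dot\sigma_i\le d\,v_i .\tag{2}$$

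A solution can cease to exist only if $\max_i v_i$ becomes unbounded in finite time. As usual in quasi-static theory, we call this an *earthquake*.

### B. The critical size

We first define an integer $n$ and a nondecreasing sequence $\varphi_r$.

- For $b\ge1$, put $n=1$.
- For $b<1$, define $\omega\in(0,\pi/3)$ by $2-2\cos\omega=b$. Let $n$ be the smallest integer with $(2n+1)\omega\ge\pi$, and put $\varphi_r=\sin r\omega/\sin n\omega$ for $1\le r\le n$.

In both cases $\varphi_r=0$ for $r\le0$ and $\varphi_r=1$ for $r\ge n$. The critical size is

$$N_c=2D+\frac{2\varphi_1}{b-a},\qquad D=\sum_{r=1}^n(1-\varphi_r).\tag{3}$$

**[A]** *If $N<N_c$, no earthquake occurs, for any $\kappa\ge0$ and any initial state. There is a constant $V_{\max}$, depending only on $a,b,\kappa,N$, such that every solution obeys $\limsup_{t\to\infty}\max_i v_i\le V_{\max}$.*

**[B]** *If $N-N_c\ge\kappa\varphi_1(N+1)^2/(4\gamma)$, there is an earthquake with $(T-t)v_i\to W_i>0$ for all $i$. At given $b,\kappa,N$, at most $N$ values of $a$ are excepted.*

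For the chain driven only from its ends ($\kappa=0$), the two conditions are complementary. For $b\ge1$ the threshold is simply $N_c=2/(b-a)$. In the continuum limit, $b\to0$ at fixed $a/b$, one has $\varphi_1\simeq\sqrt b$ and $D\simeq(\pi/2-1)/\sqrt b$, so that

$$N_c\simeq\frac1{\sqrt b}\left(\pi+\frac{2a}{b-a}\right).\tag{4}$$

### C. Two properties of the sequence $\varphi$

Put $q_r=-(\Delta\varphi)_r$ for $r\ge1$ and $q_r=0$ for $r\le0$. Then

$$q_r=b\varphi_r\ \ (r<n),\qquad 0<q_n=1-\varphi_{n-1}\le b,\qquad q_r=0\ \ (r>n),\qquad \sum_r q_r=\varphi_1 .\tag{5}$$

For $b<1$, the bound $q_n\le b$ is equivalent to $\sin(n+1)\omega\le\sin n\omega$. In particular, $b\varphi_r-q_r$ is nonnegative and nondecreasing in $r$.

Second, for an integer $w\ge2$,

$$2-2\cos(\pi/w)\le b\quad\Longrightarrow\quad w>2n,\ \text{ or }\ w=2n\text{ and }2q_n\le b.\tag{6}$$

This is immediate for $b\ge1$. For $b<1$ we have $w\ge\pi/\omega>2n-1$. If $w=2n$, then $n\omega\ge\pi/2$, so that $\sin(n+1)\omega\le\sin(n-1)\omega$. The last inequality is $2q_n\le b$.

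## III. FAULTS BELOW THE CRITICAL SIZE

The strategy is to suppose that a velocity $e^H$ is reached with $H$ very large, and to examine a few snapshots taken before that moment. The snapshots obey inequalities that force $N\ge N_c$.

### A. Bounds on stress and displacement

Let $\mathcal K$ be either the orbit of a solution over $[0,t_1]$ or a compact invariant set. Suppose that all $\ell_i\le H$ on $\mathcal K$, with $H\ge2$. We show that on $\mathcal K$

$$\sigma_i\le\gamma H+C,\qquad -C\ln H\le x_i\le CH,\qquad -C\ln H\le m_i\le H+C.\tag{7}$$

The constant $C$ depends only on the parameters and, in the first case, on the initial state.

A smooth function attains its maximum on $\mathcal K$ either at the initial state or at a point where its time derivative is nonnegative. The first possibility only changes $C$, so we consider the second.

*Upper bound on $m$.* If $\dot m_i\ge0$ then $m_i\le\ell_i$. Hence $m_i\le H'=H+C$.

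*Upper bounds on $\sigma$ and $x$.* Put $\psi=e^{\gamma(m_i-H')/a}\le1$ and $\Omega_i=v_i\theta_i=e^{(\gamma m_i-\sigma_i)/a}$. By Eq. (2),

$$\frac{\mathrm d}{\mathrm dt}\Big(\sigma_i+\frac{da}{\gamma}\psi\Big)\le d\,e^{m_i}\big[\Omega_i-\psi(1-\Omega_i)\big].$$

If $\sigma_i>\gamma H'+a\ln2$, then $\Omega_i<\psi/2$ and the right side is negative. This bounds $\sigma_i$. Positivity of $K^{-1}$ then gives $x_i\le CH$.

*Lower bounds.* Let $g=K^{-1}\mathbf 1$, and let $A\ge0$ be the smallest number with $x\ge-Ag$ on $\mathcal K$. The function $\theta_i+x_i$ has derivative $v_i(1-\theta_i)$, so $\theta_i\le C(H+A)$.

Suppose $A>0$. At a point where $x_i=-Ag_i$ we have $v_i\le1$. The vector $x+Ag\ge0$ vanishes at $i$ there, so $\sigma_i+A\le0$. Therefore

$$A\le a\ell_i+b\ln\theta_i\le b\ln[C(H+A)].$$

This gives $A\le C\ln H$ and completes Eq. (7).

### B. Snapshots of a fast event

The core of [A] is the following statement.

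**[A′]** *Fix $C$ and $0<\tau_0\le1$. Suppose that, for an unbounded sequence of values of $H$, there are solutions on $[-\tau_0,0]$ that obey Eq. (7) and have $\max_i\ell_i(0)=H$. Then $N\ge N_c$.*

Fix an integer $J$, and define levels and times by

$$h_j=1-(a/b)^j,\qquad \tau_j=\tau_0e^{-h_jH}.$$

The levels satisfy $bh_{j+1}=ah_j+\gamma$.

For $j=0,\dots,J$ there is a time $t_j\in[-\tau_j,-\tau_j/2]$ at which

$$\ell_i(t_j)\le h_jH+O(\ln H),\qquad m_i(t_j)\le h_jH+O(\ln H)\qquad\text{for all }i.\tag{8}$$

To see this, divide the interval into $\lceil H\rceil$ pieces of equal length $\delta$. The total slip of all blocks is $O(H)$, so in one piece it is $O(1)$. The second half of that piece contains a time $t_j$ with $\sum_i v_i=O(1/\delta)$. Integration of the aging law over the piece gives

$$\theta_i(t_j)\ge\int^{t_j} e^{-[u_i(t_j)-u_i(s)]}\,\mathrm ds\ge c\,\delta$$

with a constant $c>0$. This proves Eq. (8).

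Put $t_{J+1}=0$. For large $H$ the $t_j$ increase with $j$. Along a subsequence, $x(t_j)/H$ converges to a vector $X^j$. Equation (7) and the monotonicity of $u_i$ give

$$0\le X^0\le X^1\le\dots\le X^{J+1},\qquad KX^j\le\gamma .$$

Define, for each block,

$$R^j=\max_{p\le j}(X^p-h_p)\ge0,\qquad G^j=h_j-X^j+R^j\ge0,\qquad \rho^j=\gamma+\Delta X^j\ge0 .$$

Let $S_j=\{i:X_i^{j+1}>X_i^j\}$ be the set of blocks that slip in step $j$. It has three properties.

**(a) On $S_j$ one has $\rho^{j+1}\ge bG^{j+1}$.**

Let $i\in S_j$. This block slips by more than one unit in a time at most $\tau_j$. Hence there is a last time $t'\in[t_j,t_{j+1}]$ with $v_i\ge1/\tau_j$, and between $t'$ and $t_{j+1}$ it slips by at most one unit. By Eq. (2), for every $p\le j$,

$$\sigma_i(t_{j+1})\le\sigma_i(t')+d\le b\big[m_i(t_p)+u_i(t_{j+1})-u_i(t_p)\big]-ah_jH+O(1).\tag{9}$$

Divide by $H$, use Eq. (8), and choose the best $p$. This gives

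$$(KX^{j+1})_i\le b(X_i^{j+1}-R_i^j)-ah_j .$$

Since $\Delta X\ge-KX$, it follows that $\rho_i^{j+1}\ge b(h_{j+1}-X_i^{j+1}+R_i^j)$. Now $G_i^{j+1}$ is the positive part of the last bracket, and $\rho_i^{j+1}\ge0$. This proves (a).

**(b) Each connected component $\{z_-<i<z_+\}$ of $S_j$ is long: $w=z_+-z_-$ satisfies the conclusion of Eq. (6).**

Take $p=j$ in Eq. (9), and use $bm_i(t_j)=\sigma_i(t_j)+a\ell_i(t_j)$ with Eq. (8). The vector $Y=X^{j+1}-X^j$ then obeys $-\Delta Y\le KY\le bY$ on the component. It is positive there and vanishes at $z_\pm$. Its Rayleigh quotient shows that the lowest Dirichlet eigenvalue, $2-2\cos(\pi/w)$, is at most $b$.

This minimum length corresponds to the nucleation length $X_c$ of Kawamura *et al.* (2012).

**(c) The last set $S_J$ is not empty.**

Otherwise every block would slip by $o(H)$ after $t_J$. Equation (2) would then give $\ell_i(0)\le h_JH+o(H)$ for all $i$, contrary to $\max_i\ell_i(0)=H$.

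### C. A quantity whose maximum cannot grow

For $n+1\le z\le N+1$, define

$$\Lambda^j(z)=\varphi_1X^j_z-\sum_{r=1}^n q_rR^j_{z-r}+\gamma(z-D).\tag{10}$$

Summation by parts gives

$$X_1+\sum_{i=1}^N\varphi_{z-i}(\Delta X)_i=\varphi_1X_z-\sum_{i=1}^Nq_{z-i}X_i .$$

Also $\sum_{i=1}^N\varphi_{z-i}=z-1-D$. Using Eq. (5), we obtain a second expression,

$$\Lambda^j(z)=\varphi_1h_j+\gamma+X_1^j+\sum_{i=1}^N\big(\varphi_{z-i}\,\rho_i^j-q_{z-i}\,G_i^j\big).\tag{11}$$

We claim that for all $j$ and $z$,

$$\Lambda^j(z)\le\Lambda_*\equiv\gamma(N+1-D).\tag{12}$$

For $j=0$ we have $G^0=0$, so $\Lambda^0$ is nondecreasing in $z$ by Eq. (11). Equation (10) gives $\Lambda^0(N+1)\le\Lambda_*$.

Now assume Eq. (12) for $j$. If $z\notin S_j$, then $X_z$ is unchanged in step $j$ while $R$ does not decrease. Hence $\Lambda^{j+1}(z)\le\Lambda^j(z)$ by Eq. (10).

If $z$ belongs to a component $\{z_-<i<z_+\}$ of $S_j$, we compare it with $z_+\notin S_j$. By Eq. (11),

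$$\Lambda^{j+1}(z_+)-\Lambda^{j+1}(z)=\sum_i\Big[(\varphi_{z_+-i}-\varphi_{z-i})\rho_i^{j+1}-(q_{z_+-i}-q_{z-i})G_i^{j+1}\Big].$$

Every term is nonnegative:

- For $i\ge z_+$ the term vanishes.
- For $i\le z_-$, property (b) gives $z_+-i>n$, so $q_{z_+-i}=0$.
- Inside the component, property (a) bounds the term below by $[(b\varphi-q)_{z_+-i}-(b\varphi-q)_{z-i}]\,G_i^{j+1}\ge0$.

Thus $\Lambda^{j+1}(z)\le\Lambda^{j+1}(z_+)\le\Lambda_*$, and Eq. (12) follows by induction.

By (c), we may now choose a component $\{z_-<i<z_+\}$ of $S_J$. Apply Eq. (12) to the last snapshot at $z_+$, and add its mirror image at $z_-$. Since $\sum_i\rho_i=\gamma N-X_1-X_N$, the sum reads

$$2\varphi_1h_{J+1}+\sum_i\Big[(\varphi_r+\varphi_{r'}-1)\rho_i-(q_r+q_{r'})G_i\Big]\le\gamma(N-2D),\tag{13}$$

where $r=z_+-i$ and $r'=i-z_-$.

By (b), $r+r'\ge2n$. If one of the two, say $r'$, exceeds $n$, the summand is $\varphi_r\rho_i-q_rG_i$. It vanishes for $r\le0$ and is nonnegative for $r\ge1$ by (a). Otherwise $r=r'=n$, and the summand is at least $(b-2q_n)G_i\ge0$.

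Therefore $2\varphi_1h_{J+1}\le\gamma(N-2D)$. Letting $J\to\infty$ gives $N\ge N_c$, which proves [A′].

### D. Boundedness and slow earthquakes

Let $N<N_c$. If some solution had unbounded velocities, we could take the first times at which $\max_i\ell_i=H$. Equation (7) and [A′] would then give a contradiction. Hence every solution exists for all time with bounded velocities, and by Eq. (7) its orbit is bounded in the variables $(x,m)$.

Its $\omega$-limit set is thus compact and invariant. The maximum of the $\ell_i$ on this set equals $\limsup_{t\to\infty}\max_i\ell_i$. Suppose that these maxima were unbounded over all solutions. We could then apply [A′] to orbits inside the limit sets, on which Eq. (7) holds with a universal constant. This contradiction completes the proof of [A].

Two physical consequences follow.

**[C]** *Let $N<N_c$.*

1. *If $\kappa+2-2\cos[\pi/(N+1)]<\gamma$, almost every motion fails to settle into steady sliding, although its velocity remains bounded.*
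2. *Add an inertial term $\mu\dot v_i$ to the left side of the force balance in Eq. (1). For any compact set of initial states and all sufficiently small $\mu>0$, the velocities are bounded for all time by a constant independent of $\mu$.*

The only equilibrium is $x=0$, $\theta=1$. A mode of $K$ with eigenvalue $\lambda$ has growth rates $s$ obeying

$$as^2+(\lambda-\gamma)s+\lambda=0 .$$

The condition in statement 1 makes the lowest mode unstable. An orbit converging to the equilibrium must then enter a local center-stable manifold of positive codimension (Kelley, 1967). Such orbits fill a set of measure zero.

For statement 2, note that all limit sets lie in one compact set. A finite-dimensional flow with this property has a compact attractor that attracts compact sets uniformly (Hale, 1988). Hence a large ball $B$ in the variables $(x,m)$ is carried into its own interior after some time $T$. Choose a compact interval $I\subset(0,\infty)$ whose interior contains the initial velocities and the quasi-static velocities on $B$.

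At frozen $(x,m)$, each velocity relaxes exponentially to its quasi-static value. Tikhonov's (1952) theorem therefore applies uniformly on $B\times I^N$. As $\mu\to0$, $(x,m)$ converges to the quasi-static solution on $[0,T]$, while $v$ stays bounded and converges for $t>0$. For small $\mu$, the set $B\times I^N$ is thus mapped into itself at time $T$. Iteration gives the bound.

## IV. FAULTS ABOVE THE CRITICAL SIZE

### A. The self-similar profile

We seek a positive solution of the discrete form of Viesca's (2016a, 2016b) profile equation,

$$KW=b\min(W,1)-a.\tag{14}$$

Assume the condition of [B], and put

$$\gamma_0=\frac{2\varphi_1}{N-2D}\le\gamma,\qquad a_0=b-\gamma_0,\qquad \Phi=\sum_{r<n}\varphi_r .$$

Then $D=n-1-\Phi$, and $\varphi_1=b\Phi+q_n$ by Eq. (5). Since $N>2D+2\varphi_1/b>2n-2$, we have $N\ge2n-1$.

We first solve Eq. (14) for $\kappa=0$ and $a=a_0$. For $0\le r\le n$, define

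$$W^0_r=\frac1{\varphi_1}\Big[(\varphi_1-a_0\Phi)\varphi_r+a_0\sum_{j<r}\varphi_j\Big].$$

This sequence increases strictly from $0$ to $1$. The identity $\varphi_r-\varphi_{r-1}=\varphi_1-b\sum_{j<r}\varphi_j$ shows that $-\Delta W^0=bW^0-a_0$ for $1\le r<n$. Multiplying this equation by $\varphi_r$ and summing by parts gives

$$1-W^0_{n-1}=q_n+a_0\Phi=\varphi_1-\gamma_0\Phi=\gamma_0(N/2-n+1).$$

The sequence therefore agrees at $i=n-1$ and $i=n$ with the parabola

$$1+\tfrac12\gamma_0(i-n)(N+1-n-i).$$

Use this parabola for $n\le i\le N+1-n$, and complete $W^0$ by reflection. The result is positive and satisfies $-\Delta W^0=b\min(W^0,1)-a_0$ on the whole chain.

Since $-\Delta W^0\le\gamma_0$, we have $W^0\le\gamma_0(N+1)^2/8$. The condition of [B] then gives $\kappa W^0\le a_0-a$, so that

$$KW^0\le b\min(W^0,1)-a .$$

The map $W\mapsto K^{-1}[b\min(W,1)-a]$ preserves order and is bounded above by $\gamma g$. Iterating it from $\gamma g$ produces its largest fixed point $W$, and $W\ge W^0>0$.

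The map decreases strictly with $a$ in every component, and so does its largest fixed point. Hence each $W_i$ equals $1$ for at most one value of $a$. These are the excepted values in [B].

### B. The runaway solution

Put $\tau=T-t$, $V_i=\tau v_i$ and $U_i=\tau/\theta_i$, and let a prime denote the derivative with respect to $-\ln\tau$. Differentiating Eq. (1) gives

$$aV_i'=V_i\big[b(V_i-U_i)-(KV)_i+\tau(K\mathbf 1)_i-a\big],\qquad U_i'=U_i(V_i-U_i-1),\qquad \tau'=-\tau .$$

By Eq. (14), the point $V=W$, $U=(W-1)_+$, $\tau=0$ is an equilibrium.

Consider the coordinate $\tau$ and the coordinates $U_i$ with $W_i<1$. They are left eigenvectors of the linearization, with the negative eigenvalues $-1$ and $W_i-1$. The stable subspace therefore projects onto the whole space of these coordinates.

A local stable manifold tangent to that subspace exists without any assumption of hyperbolicity (Kelley, 1967). It thus contains points at which all these coordinates are positive. The remaining coordinates are positive by continuity, because no $W_i$ equals $1$.

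Such a point supplies physical values of $v$ and $\theta$, and the force balance determines $x$. The resulting solution has $(T-t)v_i\to W_i$. This proves [B].

## V. AN EARTHQUAKE WITHOUT SELF-SIMILAR NUCLEATION

### A. The model

One might suppose that the agreement between [A] and [B] reflects a general principle. It does not.

Take three blocks with $\kappa=0$ and $a=2$. The outer blocks have $b=4-\eta$, so $\gamma=2-\eta$. The middle block has $b=0$ and is velocity strengthening. With $f=u_2+t$, the force balance is

$$2\ell_i=bm_i-2u_i+f\quad(i=1,3),\qquad 2\ell_2=u_1+u_3-2u_2 .\tag{15}$$

**[D]** *Let $0<\eta\le1/4000$.*

1. *Steady sliding is linearly stable.*
2. *In any earthquake, $\theta_1$ and $\theta_3$ each decrease at times arbitrarily close to the blow-up time $T$, but near $T$ never simultaneously. No earthquake has $(T-t)v\to W\ne0$.*
3. *A nonempty open set of initial states nevertheless leads to an earthquake.*

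For statement 1, linearize in the variables $x_1,x_2,x_3,m_1,m_3$. The antisymmetric modes obey $2s^2+\eta s+2=0$. The symmetric modes obey $(s+1)(2s^2+\eta s+1)=0$. All roots have negative real parts.

### B. The asperities weaken in turn

For $i=1,3$, put $R_i=u_i-m_i$. The aging law and Eq. (15) give

$$\frac{\mathrm de^{R_i}}{\mathrm dt}=e^{u_i},\qquad \frac{\mathrm de^{u_2}}{\mathrm dt}=e^{(u_1+u_3)/2},\qquad 2\ln\Omega_i=f-\eta u_i-\gamma R_i .\tag{16}$$

By the Cauchy-Schwarz inequality,

$$u_2\le\tfrac12(R_1+R_3)+C,\tag{17}$$

with $C=0$ if this holds initially.

Whenever $\theta_1$ is not increasing, $\Omega_1\ge1$. On a finite time interval this implies

$$\eta u_1+(\gamma-\tfrac12)R_1\le\tfrac12R_3+C,\tag{18}$$

and likewise with the indices 1 and 3 exchanged.

Consider an earthquake. If $m_1$ and $m_3$ were both bounded above, then $\dot R_i=e^{m_i}$ would bound the $R_i$, hence all displacements and all velocities. So one of them, say $m_1$, is unbounded above. Since $m_1\le u_1+C$, Eq. (18) forces $R_3\to\infty$. Then $m_3$ is unbounded too, and $R_1\to\infty$.

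Both state variables thus decrease arbitrarily close to $T$. They cannot do so together near $T$, because Eq. (18) and its mirror image would give $(\gamma-1)(R_1+R_3)\le C$.

Suppose now that $(T-t)v\to W$, with $W_1\ge W_3$ say. Divided by $-\ln(T-t)$, the quantities $u_i$ and $R_i$ tend to $W_i$ and $(W_i-1)_+$. Equation (18) then forces $W_1=0$. Hence $W_3=0$, and $W_2=0$ by Eq. (17). This proves statement 2.

### C. The cascade

Take initial states with $u_2,u_3\in(0,1)$, $\theta_1,\theta_3\in(\frac12,1)$, and $u_1$ large. Suppose that the solution exists on $[0,1]$. On this interval Eq. (17) holds with $C=0$, all $u_i\ge0$, and for the outer blocks

$$m_i\ge-1,\qquad -1\le R_i\le u_i+1 .$$

Call a time *unbalanced, of size $S$*, if one outer block has $u=S$ and the other has $u\le S/100$. The initial time is unbalanced.

We show that, for large $S$, an unbalanced time $t_0\le\frac12$ of size $S$ is followed within $e^{-S/20}$ by another of size at least $2S$. These intervals sum to less than $\frac12$. The slip would then be unbounded on $[0,\frac12]$, and this contradiction proves statement 3.

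By symmetry, let $u_1(t_0)=S$. Let $t_1$ be the first later time at which $u_1=2S$ or $u_3=S/50$.

**1. Afterslip loads block 3.** Equation (16) gives

$$u_2(t)\ge S/2+\ln(t-t_0).\tag{19}$$

After a time $e^{-S/4}$ we therefore have $f\ge S/4$. From then until $t_1$, $2\ell_3\ge S/4-S/25-4\ge S/5$. Hence

$$t_1-t_0\le e^{-S/4}+Se^{-S/10}.$$

If $u_1(t_1)=2S$, then $t_1$ is the required time. Assume instead that $u_3(t_1)=S/50$, and put $f_1=f(t_1)$.

During $[t_0,t_1]$, block 3 slips by more than one unit with $2\ell_3\le S/25+4+f_1$. Thus $\ln(t_1-t_0)\ge-S/50-2-f_1/2$. Inserting this into Eq. (19) gives $f_1\ge0.3S$. Equation (16) then gives $\ln\Omega_3(t_1)\ge S/8$.

**2. Block 3 runs.** Put $Z=e^{-\gamma R_3/2}$ and $y=u_3-u_3(t_1)$. Since $\mathrm dR_3/\mathrm du_3=1/\Omega_3$ and $f$ increases,

$$-\frac{\mathrm dZ}{\mathrm dy}=\frac\gamma2e^{(\eta u_3-f)/2}\le Z(t_1)\,e^{\eta y/2-S/8}.$$

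For $y\le S/(8\eta)$ and large $S$, this keeps $Z\ge Z(t_1)/2$, and hence $R_3\le S/50+2$. In this range,

$$2\ell_3=(b-2)u_3-bR_3+f\ge S/5 .$$

The slip $y=S/(8\eta)\ge500S$ is therefore reached at a time $t_2\le t_1+Se^{-S/10}/(8\eta)$.

**3. Block 1 stays behind.** On $[t_1,t_2]$, Eq. (17) gives $R_1\ge2u_2-R_3\ge S/2$. Consequently,

$$2\ln\Omega_1\le\tfrac12R_3+1-R_1 ,$$

and $\Omega_1\le\frac12$. This means $v_1\le-\dot m_1$, so block 1 slips by at most $m_1(t_1)+1\le2S+2$.

Thus $u_1(t_2)\le5S\le u_3(t_2)/100$. The time $t_2$ is unbalanced, with the roles of the outer blocks exchanged, and $t_2-t_0\le e^{-S/20}$ for large $S$. This completes the proof of [D].

## VI. DISCUSSIONS AND CONCLUSIONS

For the uniform chain driven from its ends, the boundary between slow slip and earthquakes is $N_c$. No assumption has been made on the form or monotonicity of the acceleration.

In the continuum limit with $\kappa=0$, steady sliding becomes unstable at $N_{\rm lin}\simeq\pi/\sqrt{b-a}$. Equation (4) gives

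$$\frac{N_c}{N_{\rm lin}}\simeq\sqrt{1-a/b}+\frac2\pi\,\frac{a/b}{\sqrt{1-a/b}} .$$

This ratio is about 2.1 at $a/b=0.9$ and diverges as $a/b\to1$. Slow earthquakes therefore need no fine tuning to the linear threshold on a nearly velocity-neutral fault. This establishes, for the chain, the widening that Rubin (2008) found for half-spaces by simulation and energy arguments.

The three-block example limits the scope of the self-similar criterion. On a heterogeneous fault, linear stability and the absence of self-similar solutions together do not exclude an earthquake. Afterslip can pass the load between asperities that are each too small to nucleate. We have not optimized the constants, and the example establishes the mechanism rather than its prevalence in nature.

Several questions remain open. For $\kappa>0$ there is a gap between the conditions of [A] and [B]. The bound $V_{\max}$ is not explicit, and we have not shown it to be uniform in the continuum limit. Finally, the argument of section III.C uses nearest-neighbor coupling in one dimension. It does not decide whether a homogeneous fault in an elastic half-space can run away below its self-similar nucleation size.

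## APPENDIX: GLOSSARY

**afterslip:** Here, the relaxation of the velocity-strengthening block after a neighbor has slipped rapidly.

**earthquake:** A divergence of the quasi-static slip velocity in finite time.

**self-similar nucleation:** An earthquake in which $(T-t)v_i$ tends to a nonzero profile.

**slow earthquakes:** Persistent unsteady sliding at velocities bounded by a fixed multiple of the plate velocity.
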